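\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hspace*{\fill}$\Box$\medskip}

\title{Bosonic Realizations of $U_q(\widehat{\g})$ at Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We realize every quantum affine algebra, untwisted or twisted, by free bosonic fields at every level. Each Fock space contains a submodule with the character of a Verma module, and every irreducible highest weight module occurs as a subquotient of one of them.
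\end{abstract}

\section{Introduction}

A bosonic realization expresses the currents of a quantum affine algebra through vertex operators, so that their correlation functions can be computed by Wick's theorem. It is natural to ask for which types and levels such a realization exists.

The earliest ones have level one. They are due to Frenkel and Jing \cite{FJ} for the simply laced types, to Bernard \cite{Br} for $B_n^{(1)}$, and to Jing \cite{J1} for the twisted types. Jing, Koyama and Misra realized $U_q(C_n^{(1)})$ at level $-1/2$ \cite{JKM1} and later at level one \cite{JKM2}. Arbitrary level was reached for $\widehat{sl}_2$ in \cite{Ma,ABE,Sh}, for $\widehat{sl}_n$ by Awata, Odake and Shiraishi \cite{AOS}, and for superalgebras of type $A$ by Kojima \cite{Ko}. Sevostyanov \cite{Se} introduced quantum Wakimoto modules in general type by homological methods. To our knowledge, bosonic formulas at arbitrary level have remained confined to type $A$.

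For $q=1$ there is no such restriction. Wakimoto's construction \cite{Wa} was extended to all untwisted types by Feigin and Frenkel \cite{FF} and to the twisted types by Szczesny \cite{Sz}.

In this paper we remove the restriction in the quantum case. Theorem \ref{T:1} gives one formula for all affine types and all levels, the critical level included. In the untwisted case it uses $\dim\g$ bosons, as \cite{AOS} does. Theorem \ref{T:2} finds in the Fock space a submodule with the character of a Verma module of any prescribed highest weight. The realization in \cite{JKM1} needs only $2n$ bosons at its particular level and is not a specialization of ours. Its four irreducible modules appear here as subquotients.

The construction is a loop version of several ideas from finite type. The raising currents follow Feigin's homomorphism, with Jing's Hall--Littlewood vertex operators \cite{J2} in place of the generators of a quantum torus. The lowering currents come from a product of $q$-exponentials like Berenstein's \cite{Be}, which we evaluate in a fundamental module of the quantum loop algebra. We then divide one matrix element by another, as in the potential of Berenstein and Kazhdan \cite{BK}. The use of two mirror halves goes back to Kashaev \cite{Ka} and to the cluster realizations of $U_q(\g)$ \cite{SS,Ip}. A related program, in which cluster variables become vertex operators, is developed by Bershtein, Bourgine and Fursman \cite{BBF} for $\widehat{sl}_2$ and for $W$-algebras of type $A$.

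\section{Quantum affine algebras $U_q(\widehat{\g})$}

Let $\widehat\g$ be the affine Lie algebra attached to a simple Lie algebra $\g$ and a diagram automorphism of order $r\in\{1,2,3\}$, with eigenspaces $\g_m$ $(m\in\Z/r\Z)$. Let $\al_i$ $(i\in I)$ be the simple roots of $\g_0$. In type $A_{2n}^{(2)}$ the algebra $\g_0$ has type $B_n$. We call its short node {\it special} and give that root square length $1$. All other nodes are {\it ordinary}. In the other types the shortest roots have square length $2$. Put $r_i=r$ if $\al_i$ is long and the type is not $A_{2n}^{(2)}$, and $r_i=1$ otherwise. For the untwisted types the reader may set $r_i=1$ and skip every mention of a special node.

Fix a transcendental number $q\in\C$ and a square root $q^{1/2}$. Set
\[
q_i=q^{(\al_i|\al_i)/2},\quad \kappa_i=q_i-q_i^{-1},\quad
\delta(x)=\sum_{m\in\Z}x^m,\quad \delta_i(x)=\delta(x^{r_i}).
\]
Define
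\[
g_{ij}(x)=\frac{q^{(\al_i|\al_j)}-x^{\max(r_i,r_j)}}{1-q^{(\al_i|\al_j)}x^{\max(r_i,r_j)}},
\qquad
\sigma_i(x)=\frac{1-x^{r_i}}{1-q_i^2x^{r_i}},
\]
except that for a special node
\[
g_{ii}(x)=\frac{(q^2-x)(1+qx)}{(1-q^2x)(q+x)},\qquad \sigma_i(x)=\frac{1+qx}{1-q^2x}.
\]
These functions are expanded in nonnegative powers of their argument. Define $c_{ij}(m)=c_{ij}(-m)$ by
$g_{ij}(x)=q^{(\al_i|\al_j)}\exp\sum_{m>0}c_{ij}(m)x^m$.

Fix $\gamma\in\C^\times$. We write $U$ for the quantum affine algebra with its central element set equal to $\gamma$, so that $\gamma$ records the level. In Drinfeld's presentation \cite{Dr,Da} it is generated by $K_i^{\pm1}$, $x^\pm_{i,m}$ $(m\in r_i\Z)$ and $h_{i,m}$ $(0\ne m\in r_i\Z)$. Put
\[
X_i^\pm(z)=\sum_m x^\pm_{i,m}z^{-m},\qquad
\Psi_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm\sum_{m>0}h_{i,\pm m}z^{\mp m}\Big).
\]
The $K_i$ and $h_{i,m}$ commute except for
\begin{equation}\label{R1}
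[h_{i,m},h_{j,-m}]=(\gamma^{2m}-1)c_{ij}(m)\qquad(m>0),
\end{equation}
and we have
\begin{gather}
\begin{gathered}
K_iX_j^\pm(z)K_i^{-1}=q^{\pm(\al_i|\al_j)}X_j^\pm(z),\qquad
[h_{i,m},X_j^+(z)]=c_{ij}(m)z^mX_j^+(z),\\
[h_{i,m},X_j^-(z)]=-\gamma^{|m|}c_{ij}(m)z^mX_j^-(z),
\end{gathered}\label{R2}\\
[X_i^+(z),X_j^-(w)]=\frac{\delta_{ij}}{\kappa_i}
\Big(\delta_i\big(\tfrac{\gamma w}{z}\big)\Psi_i^+(z)-\delta_i\big(\tfrac{w}{\gamma z}\big)\Psi_i^-(z)\Big).\label{R3}
\end{gather}
In terms of the generators of \cite{Da}, $h_{i,m}=\kappa_iH_{i,m}$ and $h_{i,-m}=\kappa_i\gamma^mH_{i,-m}$ for $m>0$.

Each remaining relation is a homogeneous polynomial in the $x^+_{i,m}$ alone or in the $x^-_{i,m}$ alone. We call all of these {\it Serre relations}, including the quadratic ones. We need the explicit form of just one: for an ordinary node,
\begin{equation}\label{R4}
(q_i^2z^{r_i}-w^{r_i})X_i^-(z)X_i^-(w)\quad\text{is antisymmetric in }z,w.
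\end{equation}
The algebra is graded by the mode number $m$. Our Fock modules are graded, so the operator $q^d$ acts on them as well.

We use two known facts.

\medskip\noindent
{\bf (T)} \cite{Da} The algebra $U$ is isomorphic to its Drinfeld--Jimbo form, and multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective. Here $U^\pm$ is generated by the $x^\pm_{i,m}$, and $U^0$ has as a basis the ordered monomials in the $K_i^{\pm1}$ and $h_{i,m}$.

\medskip
On a finite dimensional module with $\gamma=1$ we denote the actions of $X_j^+$, $X_j^-$, $\Psi_j^\pm$, $h_{j,m}$ by $e_j$, $f_j$, $\psi_j^\pm$, $\mathsf h_{j,m}$. For a rational function $\phi(y)$, let $\phi^+$ and $\phi^-$ be its expansions at $\infty$ and at $0$. Put $p_i=q_i$ for an ordinary node and $p_i=q$ for a special one.

\medskip\noindent
{\bf (F)} \cite{CP1,CP2} For each $i\in I$ there is a finite dimensional irreducible module $L_i$ with $\gamma=1$, generated by a vector $u$ such that $e_j(y)u=0$ and $\psi_j^\pm(y)u=\phi_j^\pm(y)u$, where
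\[
\phi_i(y)=\frac{p_iy^{r_i}-p_i^{-1}}{y^{r_i}-1},\qquad \phi_j=1\quad(j\ne i).
\]

The weight $\varpi_i$ of $u$ is the $i$th fundamental weight of $\g_0$, doubled if $i$ is special. The weight spaces in its Weyl group orbit are lines. By irreducibility, a vector killed by all $e_j(y)$ is a multiple of $u$. Hence (\ref{R3}) shows that $u'=\kappa_i(p_i-p_i^{-1})^{-1}f_{i,m}u$ does not depend on $m$, and
\begin{equation}\label{E:u}
e_j(y)u'=\delta_{ij}\delta_i(y)u,\qquad \psi_j^-(y)u'=g_{ij}(y)\phi_j^-(y)u'.
\end{equation}
Let $\xi\in L_i^*$ be a nonzero functional supported on the lowest weight space. Then $\xi e_j(y)=0$, and $\xi\psi_j^+(y)=\chi_j(y)\xi$ for a power series $\chi_j$ in $y^{-1}$.

For a Laurent polynomial $F$ in $x_1^{r_j},\dots,x_m^{r_j}$, define $f_j[F]\in\operatorname{End}L_i$ by linearity from
\[
f_j[x_1^{n_1}\cdots x_m^{n_m}]=f_{j,n_1}\cdots f_{j,n_m}.
\]
In one variable we have
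\begin{equation}\label{E:hf}
[\mathsf h_{j,n},f_j[F]]=-c_{jj}(n)f_j[x^nF],\qquad c_{jj}(n)\ne0 .
\end{equation}
So the kernel of $F\mapsto f_j[F]$ is an ideal of $\C[x^{\pm r_j}]$, with a finite dimensional quotient $\mathcal A_j$. It follows that, in any number of variables, $f_j[F]$ depends only on finitely many derivatives of $F$ at finitely many points.

\section{Fock representation of $U_q(\widehat{\g})$}

Choose a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ of the longest element of the Weyl group of $\g_0$, and put $i_{-k}=i_k$. For each index $k\in\{\pm1,\dots,\pm N\}$ take an invertible element $v_k$ and oscillators $b_{k,m}$ $(0\ne m\in r_{i_k}\Z)$. If $i_k$ is special, take also oscillators $\beta_{k,m}$ with $m$ odd.

Let $\mathcal W$ be the algebra generated by these elements together with $K_i^{\pm1}$ and $h_{i,m}$. The generators commute except for (\ref{R1}) and
\begin{equation}\label{E:W}
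\begin{gathered}
v_lv_k=q^{(\al_{i_k}|\al_{i_l})}v_kv_l,\qquad [b_{l,m},b_{k,-m}]=c_{i_ki_l}(m)\qquad(k<l,\ m>0),\\
K_iv_k=q^{(\al_i|\al_{i_k})}v_kK_i,\qquad [h_{i,m},b_{k,-m}]=c_{i\,i_k}(m)\qquad(m\ne0),\\
\sum_{m>0}[b_{k,m},b_{k,-m}]x^m=\log\sigma_{i_k}(x),\qquad [\beta_{k,m},\beta_{k,-m}]=-2/m .
\end{gathered}
\end{equation}
Counting the $h_{i,m}$, there are $\dim\g_m$ oscillators of mode $m$. If $r\mid m$, their number is $2N+|I|=\dim\g_0$. Otherwise it is $\dim\g_0+2n$ in type $A_{2n}^{(2)}$, and the number of short roots plus the number of short simple roots in the other types.

The Fock space $\F_\la$, for $\la\in(\C^\times)^I$, is the $\mathcal W$-module generated by a vector $|\la\rangle$ subject to
\[
K_i|\la\rangle=\la_i|\la\rangle,\qquad v_{-k}|\la\rangle=-v_k|\la\rangle,
\]
and to the condition that oscillators of positive mode kill $|\la\rangle$. The elements $K_i$ and $v_k^{-1}v_{-k}$ $(k>0)$ commute with one another. Thus $\F_\la=\mathbb T\otimes\mathcal O$, where $\mathbb T$ is the quantum torus generated by $v_1^{\pm1},\dots,v_N^{\pm1}$, and $\mathcal O$ is the polynomial ring in the oscillators of negative mode.

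Normal ordering places positive modes on the right. We complete each homogeneous component of $\mathcal W$ by allowing infinite sums of normally ordered monomials whose total positive mode tends to infinity. The completed algebra still acts on $\F_\la$. A {\it field} is a series $\sum F_mz^{-m}$ with $F_m$ of degree $m$ in this algebra.

If $F,F'$ are fields and $\rho$ is a power series, then $\rho(w/z)F(z)F'(w)$ converges coefficientwise. So does $E_-(z)F(z)E_+(z)$, if the fields $E_-$ and $E_+$ are power series in $z$ and $z^{-1}$ respectively. All products below are built from these two kinds. We call $E=E_-E_0E_+$ an {\it exponential field} if $E_-$ and $E_+$ are exponentials of linear expressions in the negative and positive modes, and $E_0$ is a nonzero multiple of a monomial in the $v_k^{\pm1},K_i^{\pm1}$.

We introduce the fields
\begin{align*}
Z_k(z)&=\exp\Big(\sum_{m>0}b_{k,-m}z^m\Big)\,v_k\,\exp\Big(\sum_{m>0}b_{k,m}z^{-m}\Big),\\
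V_k(z)&=Z_k(z)\,\Xi_k(z).
\end{align*}
Here $\Xi_k=1$ if $i_k$ is ordinary. If $i_k$ is special, put $\varepsilon_k=\frac12(1+\operatorname{sgn}(k)\sqrt{-1})$ and
\begin{align*}
\Gamma_k(z)&=\exp\Big(\sum_{m>0}\beta_{k,-m}z^m\Big)\exp\Big(\sum_{m>0}\beta_{k,m}z^{-m}\Big),\\
\Xi_k(z)&=\varepsilon_k\Gamma_k(q^{1/2}z)+\varepsilon_{-k}\Gamma_k(q^{-1/2}z).
\end{align*}
The defining relations and the completion are preserved by the linear anti-involution
\[
v_k^*=v_{-k},\quad b_{k,m}^*=b_{-k,-m},\quad \beta_{k,m}^*=\beta_{-k,-m},\quad
K_i^*=K_i^{-1},\quad h_{i,m}^*=-h_{i,-m}.
\]
It satisfies $V_k(z)^*=V_{-k}(1/z)$ and $\Psi_i^+(z)^*=\Psi_i^-(1/z)$.

Now fix $i\in I$. For $k>0$ and $j=i_k$ define the $\operatorname{End}L_i$-valued field
\[
\Theta_k(z)=1+\kappa_jf_j[V_k(zx_1)]
+\sum_{m\ge2}\frac{\kappa_j^m}{(1)_j(2)_j\cdots(m)_j}\,f_j[\,\no{Z_k(zx_1)\cdots Z_k(zx_m)}\,],
\]
where $(m)_j=1+q_j^2+\dots+q_j^{2m-2}$. The map $f_j[\,\cdot\,]$ is applied to the coefficient of each normally ordered monomial, and the sum over $m$ is finite. Put
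\[
\R(z)=\Theta_1(z)\cdots\Theta_N(z),\qquad
D(z)=\langle\xi,\R(z)u\rangle,\qquad D'(z)=\langle\xi,\R(z)u'\rangle .
\]
The product $\R$ is normally ordered as it stands, because positive modes of index $k$ commute with negative modes of index $l>k$. Lemma \ref{L:D} below shows that $D=D_-D_0D_+$ is an exponential field. So we can form the normally ordered quotient and its two companions
\begin{gather*}
P_i(z)=p_i^{-1}D_0^{-1}D_-(z)^{-1}D'(z)D_+(z)^{-1},\\
Y_i^+(z)=P_i(z)\Psi_i^+(z),\qquad Y_i^-(z)=Y_i^+(1/z)^* .
\end{gather*}

\begin{theorem}\label{T:1}
For every affine type, every $\gamma\in\C^\times$ and every $\la$, the Fock space $\F_\la$ is a $U$-module on which $K_i$ and $h_{i,m}$ act by the operators of the same name and
\[
X_i^+(z)\longmapsto\sum_{k:\ i_k=i}V_k(z),\qquad
X_i^-(z)\longmapsto-\frac{Y_i^+(\gamma z)+Y_i^-(\gamma^{-1}z)}{q_i-q_i^{-1}} .
\]
\end{theorem}

By the last paragraph of Section 2, each current is a finite sum of normally ordered products of exponential fields and their derivatives. No derivatives occur if the $\mathsf h_{j,m}$ are diagonalizable on $L_i$, since the algebras $\mathcal A_j$ are then reduced. By \cite{He} this is the case in types $A_n^{(1)}$, $B_n^{(1)}$ and $C_n^{(1)}$. For example, take $C_2^{(1)}$ with $\al_1$ short and $w_0=s_1s_2s_1s_2$. Then $P_2(z)=(q^4-1)^{-1}\no{V_4(z)^{-1}}$ and
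\[
P_1(z)=\frac1{q^2-1}\,
\no{\frac{V_1(q^4z)V_2(q^2z)+V_1(q^4z)V_4(q^2z)+V_3(q^4z)V_4(q^2z)}{V_1(q^4z)V_2(q^2z)V_3(z)}}\,,
\]
with the factor $(v_1v_2v_3)^{-1}$ placed on the left.

We prove the theorem by verifying the relations in the completed algebra. We begin with the operator products. From (\ref{E:W}),
\begin{equation}\label{E:ope}
\begin{aligned}
Z_k(z)Z_k(w)&=\sigma_{i_k}(w/z)\,\no{Z_k(z)Z_k(w)}\,,\\
Z_l(z)Z_k(w)&=g_{i_ki_l}(w/z)\,Z_k(w)Z_l(z)\qquad(k<l),\\
\Psi_i^+(z)Z_k(w)&=g_{i\,i_k}(w/z)\,Z_k(w)\Psi_i^+(z).
\end{aligned}
\end{equation}
For a special node, $\Gamma_k(z)\Gamma_k(w)=\frac{z-w}{z+w}\no{\Gamma_k(z)\Gamma_k(w)}$ and $\no{\Gamma_k(z)\Gamma_k(-z)}=1$. Hence $\Xi_k$ is a $q$-fermion of the kind used in \cite{Br}:
\begin{equation}\label{E:ferm}
\Xi_k(z)\Xi_k(w)=\Delta(w/z)+\Omega(z,w),\qquad
\Delta(x)=\frac{1-x^2}{(1+qx)(1+x/q)} .
\end{equation}
Here $\Omega$ is antisymmetric, and the coefficient in it of each oscillator monomial is a Laurent polynomial. In particular $\Omega(z,w)$ is divisible by $z-w$. The anticommutator of $\Xi_k(z)$ and $\Xi_k(w)$ is $\delta(-qw/z)+\delta(-w/qz)$.

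Write $X_j^+=B_j^-+B_j^+$, where $B_j^\pm(z)$ is the sum of the $V_k(z)$ with $i_k=j$ and $\pm k>0$.

\begin{lemma}\label{L:R}
For all $j\in I$,
\begin{equation}\label{E:R}
[e_j(y),\R(z)]=\psi_j^+(y)B_j^+(zy)\R(z)-\R(z)B_j^+(zy)\psi_j^-(y).
\end{equation}
\end{lemma}

\pf
If $i_k\ne j$, then $e_j(y)$ commutes with $\Theta_k$. Let $i_k=j$. By (\ref{R2}) and (\ref{E:ope}), $\psi_j^+(y)V_k(zy)$ commutes with $\Theta_l(z)$ for $l<k$, and $V_k(zy)\psi_j^-(y)$ commutes with $\Theta_l(z)$ for $l>k$. So it suffices to prove
\begin{equation}\label{E:Th}
[e_j(y),\Theta_k(z)]=\psi_j^+(y)V_k(zy)\Theta_k(z)-\Theta_k(z)V_k(zy)\psi_j^-(y).
\end{equation}
We omit the subscripts $j$ and $k$ where possible.

Suppose first that $j$ is ordinary. Passing to the $r_j$th powers of the variables, we may assume $r_j=1$. Put $t=q_j^2$ and
\[
\theta(x)=\frac{y-tx}{ty-x},\qquad \rho(x)=\frac{y-x}{ty-x},
\]
both expanded at $y=\infty$ or both at $y=0$. For $F\in\C[x^{\pm1}]$ let $A=f[F]$, $A'=f[F\theta]$ and $C=f[F\rho]$. Then $\psi^\pm(y)A=A'\psi^\pm(y)$ in the corresponding expansion. We have $1+\theta=(1+t)\rho$ and
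\[
\theta(x_1)-t\rho(x_1)\rho(x_2)=\frac{(1-t)y\,(tx_1-x_2)}{(ty-x_1)(ty-x_2)} .
\]
By (\ref{R4}), the map $f[\,\cdot\,]$ kills $tx_1-x_2$ times any symmetric function. Therefore $A+A'=(1+t)C$ and $A'A=tC^2$, that is,
\[
(1-sA')(1-sA)=(1-sC)(1-stC).
\]
Inverting these series in $s$ gives $\sum_{a+b=m-1}A^aA'^{\,b}=(m)_jC^{m-1}$. Now (\ref{R3}) yields
\[
[e(y),f[F]^m]=\frac{(m)_j}{\kappa}F(y)
\Big(\psi^+(y)\,f\big[F\sigma(x/y)\big]^{m-1}-f\big[F\sigma(y/x)\big]^{m-1}\psi^-(y)\Big),
\]
because $\rho/\theta=\sigma(x/y)$ and $\rho=\sigma(y/x)$. The products $F(x_1)\cdots F(x_m)$ span the symmetric Laurent polynomials, so this formula extends linearly to $\no{Z(zx_1)\cdots Z(zx_m)}$\,. The factors $\sigma$ are the contractions in (\ref{E:ope}), and summing over $m$ gives (\ref{E:Th}).

Suppose next that $j$ is special. The generators of index $j$ define an action of $U_q(A_2^{(2)})$. Every weight $\mu$ of $L_i$ has $(\mu|\al_j)\in\{0,\pm1\}$. So under $e_{j,0}$ and $f_{j,0}$ the module $L_i$ is the sum of a trivial module and a module $\C^3\otimes E$. The other two Chevalley generators of $U_q(A_2^{(2)})$ have degrees $\pm1$ and weights $\mp2\al_j$. They kill the trivial part. By their commutation relation, they act on $\C^3\otimes E$ as fixed matrices tensored with $a^{\pm1}$, for some $a\in GL(E)$. Thus an element of degree $m$ acts as a fixed matrix tensored with $a^m$.

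Since (\ref{E:Th}) is homogeneous, it is enough to check it on the three dimensional module given by (F) for $A_2^{(2)}$. In the basis $u_1=u$, $u_2=f_0u_1$, $u_3=f_0u_2$, the relations (\ref{R2}) and (\ref{R3}) give
\begin{gather*}
f[F]u_1=F(1)u_2,\qquad f[F]u_2=F(-q)u_3,\\
e(y)u_2=\frac{q-q^{-1}}{\kappa}\delta(y)u_1,\qquad e(y)u_3=\frac{q-q^{-1}}{\kappa}\delta(-y/q)u_2 .
\end{gather*}
The eigenvalues of $\psi^\pm(y)$ are the expansions of
\[
\varphi_1=\frac{q^2y-1}{q(y-1)},\qquad
\varphi_2=\frac{(y-q^2)(1+qy)}{q(y-1)(y+q)},\qquad
\varphi_3=\frac{y+q^3}{q(y+q)} .
\]
The matrix $\Theta$ is lower unitriangular, with
\[
\Theta_{21}=\kappa V(z),\qquad \Theta_{32}=\kappa V(-qz),\qquad
\Theta_{31}=\frac{\kappa^2}{1+q}\no{Z(z)Z(-qz)}\,.
\]
On and above the diagonal, (\ref{E:Th}) follows from (\ref{R3}). Its $(3,1)$ entry vanishes on both sides, because
\[
\varphi_3\,\sigma(1/y)\sigma(-q/y)=q^{-1}=\varphi_1\,\sigma(y)\sigma(-y/q).
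\]
Write $\{\phi\}=\phi^+-\phi^-$. By (\ref{E:ope}) and (\ref{E:ferm}), the $(2,1)$ and $(3,2)$ entries on the right are
\begin{gather*}
\kappa\,\no{Z(zy)Z(z)}\,\Big\{\frac{1+qy}{q(y-1)}\big(\Delta(1/y)+\Omega(zy,z)\big)\Big\},\\
\kappa\,\no{Z(zy)Z(-qz)}\,\Big\{\frac{y-q^2}{q(y+q)}\big(\Delta(-q/y)+\Omega(zy,-qz)\big)\Big\}.
\end{gather*}
The terms with $\Omega$ have no pole in $\C^\times$ and drop out. The two braces become
\[
\Big\{\frac{y+1}{y+q}\Big\}=(1-q^{-1})\delta(-y/q),\qquad
\Big\{\frac{y-q}{q(y-1)}\Big\}=-(1-q^{-1})\delta(y).
\]
So the two entries equal $e(y)_{23}\Theta_{31}$ and $-\Theta_{31}e(y)_{12}$, which are the entries on the left.
\done

\begin{lemma}\label{L:D}
$D(z)$ is an exponential field.
\end{lemma}

\pf
Put $w_k=s_{i_k}\cdots s_{i_N}$ and $\mu_k=w_k\varpi_i$, with $\mu_{N+1}=\varpi_i$. Let $L^{(N+1)}=\C u$, and let $L^{(k)}$ be the space generated from $L^{(k+1)}$ by the modes of $f_{i_k}$. By (\ref{R2}) and (\ref{R3}), these spaces are stable under all $e_j$ and $\psi_j^\pm$.

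In particular each $\al_{i_k}$-string of weights of $L^{(k)}$ is symmetric under $s_{i_k}$, and its top is a weight of $L^{(k+1)}$. By descending induction, the weights of $L^{(k)}$ lie in the convex hull of the $w\varpi_i$ with $w\le w_k$ in the Bruhat order. They therefore lie in $\mu_k+\sum_j\mathbb R_{\ge0}\al_j$ and have length at most $|\varpi_i|$.

Since $(\mu_{k+1}|\al_{i_k})\ge0$, it follows that $\mu_{k+1}$ is the only weight of $L^{(k+1)}$ on the line $\mu_{k+1}+\mathbb R\al_{i_k}=\mu_k+\mathbb R\al_{i_k}$. So only one term of the product $\R$ contributes to $D$, namely the term that passes through the weights $\mu_{N+1},\mu_N,\dots,\mu_1$.

Consider one step. Let $j=i_k$, let $\mu_{k+1}-\mu_k=m\al_j$, and let $\eta\ne0$ have weight $\mu_{k+1}$. The formula
\[
f_j[F]^m\eta=\pi(F)\,f_{j,0}^m\eta
\]
defines a homogeneous polynomial $\pi$ of degree $m$ on $\mathcal A_j$, with $\pi(1)=1$. Both weight spaces are eigenlines of the $\mathsf h_{j,n}$. By (\ref{E:hf}), the derivative of $\pi$ at $F$ in the direction $x^nF$ is then a constant multiple of $\pi(F)$. Hence $\pi$ is a character of the connected group $\mathcal A_j^\times$. A polynomial character is trivial on unipotent elements, so $\pi(F)=F(a_1)\cdots F(a_m)$ for some $a_1,\dots,a_m\in\C^\times$.

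If $j$ is special, then $m$ is even. In all cases, therefore, $\Theta_k$ contributes a nonzero multiple of $\no{Z_k(a_1z)\cdots Z_k(a_mz)}$\,.
\done

{\it Proof of (\ref{R2}).} For $X^+$ the relations follow from (\ref{E:W}). They imply that $h_{j,m}+z^m\mathsf h_{j,m}$ commutes with $\R(z)$. The vectors $\xi,u,u'$ are eigenvectors of $\mathsf h_{j,m}$, and the eigenvalue on $u'$ is that on $u$ minus $c_{ij}(m)$. Comparing $D'$ with $D$, and arguing in the same way for $K_j$, we get
\begin{equation}\label{E:hP}
[h_{j,m},P_i(z)]=-c_{ij}(m)z^mP_i(z),\qquad K_jP_i(z)K_j^{-1}=q^{-(\al_i|\al_j)}P_i(z).
\end{equation}
By (\ref{R1}), the commutator $[h_{j,m},Y_i^+(z)]$ equals $-c_{ij}(m)z^mY_i^+(z)$ for $m>0$, and $\gamma^{2|m|}$ times this expression for $m<0$. So $Y_i^+(\gamma z)$ satisfies the relations required of $X_i^-(z)$. Applying $*$ shows that $Y_i^-(z/\gamma)$ does too.

\medskip
{\it Proof of (\ref{R3}).} Take the matrix element of (\ref{E:R}) between $\xi$ and $u$. Different summands $V_l$ of $B_j^+$ give different monomials in the $v_k$, so for each of them
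\[
\chi_j(y)V_l(zy)D(z)=\phi_j^-(y)D(z)V_l(zy).
\]
Put $G=D_-(z)D_0$ and $H=D_+(z)$. Then
\begin{equation}\label{E:split}
\chi_j(y)\,G^{-1}V_l(zy)G=\phi_j^-(y)\,HV_l(zy)H^{-1}=\phi_j(0)V_l(zy).
\end{equation}
Indeed, the first expression is $V_l(zy)$ times a scalar power series in $y^{-1}$, and the second is $V_l(zy)$ times a scalar power series in $y$. Both series must be constant.

Next take the matrix element between $\xi$ and $u'$. By (\ref{E:u}),
\[
-\delta_{ij}\delta_i(y)D(z)=\chi_j(y)B_j^+(zy)D'(z)-g_{ij}(y)\phi_j^-(y)D'(z)B_j^+(zy).
\]
Multiply by $G^{-1}$ on the left and by $H^{-1}$ on the right. Using (\ref{E:split}) and $\phi_i(0)=p_i^{-1}$, we find
\[
B_j^+(zy)P_i(z)-g_{ij}(y)P_i(z)B_j^+(zy)=-\delta_{ij}\delta_i(y).
\]
Multiplying on the right by $\Psi_i^+(z)$ and using (\ref{E:ope}) gives the upper sign in
\begin{equation}\label{E:BY}
[B_j^\pm(w),Y_i^\pm(z)]=\mp\delta_{ij}\delta_i(w/z)\Psi_i^\pm(z).
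\end{equation}
The lower sign follows by applying $*$.

It remains to show that $Y_i^+$ commutes with all generators of index $k<0$. This is clear for the $\beta_{k,m}$ and for $b_{k,m}$ with $m>0$. For $m>0$, the elements $b_{k,-m}+h_{i_k,-m}$ and $v_kK_{i_k}$ commute with all generators of index greater than $k$, and hence with $P_i$. So (\ref{E:hP}) gives
\[
[b_{k,-m},P_i(z)]=c_{i\,i_k}(m)z^{-m}P_i(z),\qquad v_kP_i(z)v_k^{-1}=q^{(\al_i|\al_{i_k})}P_i(z).
\]
By (\ref{E:W}), the contributions of $\Psi_i^+(z)$ cancel these. Symmetrically, $Y_i^-$ commutes with all generators of positive index. Thus $[B_j^\mp(w),Y_i^\pm(z)]=0$, and (\ref{R3}) follows from (\ref{E:BY}).

\medskip
The Serre relations will be deduced from (T), without using their explicit form. Let $J^\pm$ be the space of noncommutative polynomials in the symbols $x^\pm_{i,m}$ that vanish in $U$. It is spanned by elements homogeneous in length and in degree, and we consider only such elements. It contains no nonzero constant.

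\begin{lemma}\label{L:J}
Fix a sign $\epsilon$ and a node $j$. Let fields $\widetilde X_i$ $(i\in I)$ satisfy (\ref{R2}) in place of $X_i^\epsilon$. Let $Q$ be a field such that (\ref{R3}) holds with $\widetilde X_i,Q$ in place of $X_i^\epsilon,X_j^{-\epsilon}$, but with one of the two terms on the right omitted. If the elements of $J^\epsilon$ of length $\ell-1$ vanish on $\widetilde X$, then $S(\widetilde X)$ commutes with $Q$ for every $S\in J^\epsilon$ of length $\ell$.
\end{lemma}

\pf
Take $\epsilon=-$. Expand $[x^+_{j,m},S]$ by the Leibniz rule and (\ref{R3}), and move the Cartan factors to the right by (\ref{R2}). The two terms of (\ref{R3}) produce two finite sums
\[
\sum_aS_a^+K_jH_a^+\qquad\text{and}\qquad\sum_aS_a^-K_j^{-1}H_a^- .
\]
In each sum the $H_a^\pm$ are distinct monomials in the $h_{j,\pm n}$ $(n>0)$, and the $S_a^\pm$ have length $\ell-1$. The total vanishes in $U$, so all $S_a^\pm$ lie in $J^-$ by (T). The same computation for $[Q_m,S(\widetilde X)]$ produces just one of the two sums, evaluated on $\widetilde X$. This is zero by hypothesis. For $\epsilon=+$, move the Cartan factors to the left instead.
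\done

\begin{lemma}\label{L:0}
A homogeneous element $S$ that commutes with an exponential field $E_-E_0E_+$ commutes with $E_0$.
\end{lemma}

\pf
We have $(E_-E_0)^{-1}SE_-E_0=E_+SE_+^{-1}$. The left side is a power series in $z$, and the right side is a power series in $z^{-1}$. Their constant terms are $E_0^{-1}SE_0$ and $S$.
\done

{\it Proof of the Serre relations for $X^+$.} Let $X_i^{\le k}$ be the sum of the $V_l$ with $i_l=i$ and $l\le k$. We show that $S(X^{\le k})=0$ for all $S\in J^+$ and all $k$, by induction on the length of $S$ and then on $k$. Put $j=i_k$ and
\[
\widetilde Z(z)=\no{Z_k(z)^{-1}}\,\Psi_j^+(z),\qquad Q(z)=\widetilde Z(z)\,\Xi_k(-qz).
\]
The argument given above for $Y_i^+$ shows that $Q$ commutes with $V_l$ for $l<k$. Moreover
\[
[Q(z),V_k(w)]=(q_j^2-1)\delta_j(w/z)\Psi_j^+(z).
\]
To see this, put $x=w/z$. For ordinary $j$, both products have the contraction $(q_j^2-x^{r_j})/(1-x^{r_j})$, expanded in opposite directions. For special $j$, the common factor is
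\[
\frac{q^2-x}{q+x}\big(\Delta(-x/q)+\Omega(-qz,w)\big),
\]
which equals $(q-x)/(1-x)$ plus a term with no pole in $\C^\times$.

By Lemma \ref{L:J}, applied to a multiple of $Q(\gamma w)$, the element $S(X^{\le k})$ commutes with $Q$. For ordinary $j$, $Q$ is an exponential field. For special $j$, the sum of $\frac{q^2-x}{q+x}Q(z)Q(w)$ and the same expression with $z,w$ exchanged is
\[
\big(\delta(-qx)+\delta(-x/q)\big)\,\no{\widetilde Z(z)\widetilde Z(w)}\,,
\]
where the factors $K_j$ are ordered to the right. Multiplying by $1+qx$ shows that $S(X^{\le k})$ commutes with the exponential field $\no{\widetilde Z(z)\widetilde Z(-qz)}$\,.

In both cases $S(X^{\le k})$ commutes with $(v_k^{-1}K_j)^2$, by Lemma \ref{L:0}. Conjugation by this element fixes $V_l$ for $l<k$ and multiplies $V_k$ by $q_j^4$. So $S(X^{\le k})$ equals its part of degree zero in $V_k$. That part vanishes by the induction on $k$, or trivially if $k=-N$.

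\medskip
{\it Proof of the Serre relations for $X^-$.} Let $S$ be a polynomial without constant term in the modes of the $Y_i^\pm$, homogeneous in degree. We claim that $S=0$ if $S$ commutes with all $B_j^+$ and all $B_j^-$.

Fix $i$ and apply (\ref{E:R}) to $u$:
\[
e_j(y)\R(z)u=\psi_j^+(y)B_j^+(zy)\R(z)u-\phi_j^-(y)\R(z)u\,B_j^+(zy).
\]
The component of $[S,\R(z)u]$ of weight $\varpi_i$ in $L_i$ is zero. If all components of weight above $\mu$ vanish, the formula shows that the component of weight $\mu$ is killed by every $e_j(y)$, so it vanishes too. Thus $S$ commutes with $D(z)$, and by Lemma \ref{L:0} with $D_0$.

Setting $y=\infty$ in the scalar factor of (\ref{E:split}) gives
\[
D_0^{-1}v_lD_0=q^{-(\al_{i_l}|\varpi_i+w_0\varpi_i)}v_l\qquad(l>0).
\]
Also $P_j$ has weight $-\al_j$, and $D_0$ has weight $\varpi_i-w_0\varpi_i$. Hence
\[
D_0^{-1}Y_j^+D_0=q^{2(\al_j|\varpi_i)}Y_j^+=p_i^{2\delta_{ij}}Y_j^+,\qquad D_0^{-1}Y_j^-D_0=Y_j^- .
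\]
So $S$ equals the sum of those of its monomials that do not contain $Y_i^+$. By the symmetry $*$, the same holds for $Y_i^-$. Removing these monomials for each $i$ and each sign leaves nothing, which proves the claim.

By (\ref{E:BY}), the claim shows first that the image of $X_i^-(z)$ has only modes in $r_i\Z$, as it must. Now let $S\in J^-$, and assume that shorter elements of $J^-$ act by zero. Lemma \ref{L:J} applies with $Q=B_j^+$ and with $Q=B_j^-$, so $S$ acts by zero by the claim. This completes the proof of Theorem \ref{T:1}.
\done

\section{Highest weight representations}

Every element of positive degree kills $|\la\rangle$, and so does each $x^+_{i,0}$, because $v_{-k}|\la\rangle=-v_k|\la\rangle$. Thus $|\la\rangle$ is a highest weight vector. Its weight $\Lambda=(\la,\gamma)$ is arbitrary. Let $M(\Lambda)$ be the Verma module and $V(\Lambda)$ its irreducible quotient.

In \cite{JKM1} the highest weight submodules are cut out by screening operators. Here we use a nilpotency condition instead. Set
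\[
\F'_\la=\{\,\eta\in\F_\la:\ \text{all sufficiently long products of the }x^+_{i,0}\text{ kill }\eta\,\}.
\]

\begin{theorem}\label{T:2}
For every $\Lambda$, the space $\F'_\la$ is a $U$-submodule of $\F_\la$ containing $|\la\rangle$, and
\[
\ch\F'_\la=\ch M(\Lambda)=e^\Lambda\prod_{\al>0}(1-e^{-\al})^{-\operatorname{mult}\al},
\]
the product being over the positive roots of $\widehat\g$. In particular $V(\Lambda)$ is a subquotient of $\F'_\la$, and $\F'_\la\cong V(\Lambda)$ if and only if $M(\Lambda)$ is irreducible.
\end{theorem}

We use two further known results. First, quantum Verma modules of symmetrizable type have the classical character. They are irreducible when the eigenvalues of the Cartan generators on the highest vector are algebraically independent over $\mathbb Q(q)$. Both statements follow from the quantum Gabber--Kac theorem \cite[33.1]{Lu}. Second, Feigin's conjecture holds \cite{Jo}, \cite[Theorem 0.5]{Be}: the elements $\sum_{k>0,\,i_k=j}v_k$ $(j\in I)$ generate the skew field of fractions of $\mathbb T$.

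\medskip
\pf
Identify all the Fock spaces with $\mathbb T\otimes\mathcal O$. The operators $x^+_{j,0}$ do not depend on $\la$ or $\gamma$, so neither does the subspace $\F'=\F'_\la$. A subscript $d$ will denote the part of degree $-d$. Let $\mathcal K_d$ be the joint kernel of the $x^+_{j,0}$ on $\mathbb T\otimes\mathcal O_d$. We first prove
\begin{equation}\label{E:ker}
\dim\mathcal K_d\le\dim\mathcal O_d .
\end{equation}

Write the zero mode of $V_k$ as $v_k\otimes T_k$. Let $T_k^0$ be the operator obtained from $T_k$ by letting the annihilation operators act only on the variables of index $k$. Give a variable of index $k$ and mode $-m$ the height $m(k+N+1)$, and give $h_{i,-m}$ the height $0$. By (\ref{E:W}), $T_k^0$ preserves height and $T_k-T_k^0$ strictly raises it. The $T_k^0$ commute with one another.

They are also invertible. The determinant of $T_k^0$ on $\mathcal O_d$ is a Laurent polynomial in $q^{1/2}$ with algebraic coefficients, so it suffices to show that it is nonzero at $q=-1$. There $\sigma_{i_k}=1$. For an ordinary node $T_k^0$ becomes the identity. For a special node it becomes the zero mode of $\Gamma_k$, whose square is $1$, plus terms that raise the degree in the $b_{k,-m}$.

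Hence $\mathcal O_d$ has a complete flag stable under all $T_k$, with nonzero eigenvalues. On each of the resulting subquotients $\mathbb T$ of $\mathbb T\otimes\mathcal O_d$, the operator $x^+_{j,0}$ acts as $\sum_{i_k=j}\tau_kv_k$ with all $\tau_k\ne0$. To prove (\ref{E:ker}), it is enough to show that the joint kernel there has dimension at most one.

Put $C_j^\pm=\sum_{k>0,\,i_k=j}\tau_{\pm k}v_k$. An element $a\in\mathbb T$ of weight $\mu$ lies in the kernel exactly when
\[
C_j^+a=q^{-(\al_j|\mu)}aC_j^-\qquad(j\in I).
\]
Let $a$ and $a'$ be nonzero solutions of weights $\mu$ and $\mu+\nu$, and put $c=a'a^{-1}$. Then $C_j^+c=q^{-(\al_j|\nu)}cC_j^+$. The $C_j^+$ generate the skew field, so
\[
v_kc=q^{-(\al_{i_k}|\nu)}cv_k\qquad(k>0).
\]
The same relations hold for the lexicographically leading monomial $v_1^{n_1}\cdots v_N^{n_N}$ of $c$. Since $\nu=\sum_ln_l\al_{i_l}$, they read
\[
n_k(\al_{i_k}|\al_{i_k})+2\sum_{l<k}n_l(\al_{i_k}|\al_{i_l})=0\qquad(k=1,\dots,N).
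\]
Thus all $n_k$ vanish. Any two nonzero homogeneous solutions therefore have the same leading monomial, so they are proportional. This proves (\ref{E:ker}).

Now take $\gamma$ and the $\la_i$ algebraically independent over $\mathbb Q(q)$. Then $M=U|\la\rangle$ is the irreducible Verma module, and $M\subset\F'$. Let $\zeta_d$ be the character of the part of degree $-d$ in the symmetric algebra of $\bigoplus_{m<0}\g_mt^m$. By the count of oscillators in Section 3, its coefficients sum to $\dim\mathcal O_d$. We have
\[
\ch M_d=e^\Lambda\zeta_d\prod_{\al}(1-e^{-\al})^{-1},
\]
where $\al$ runs over the positive roots of $\g_0$. All Verma modules of $U_q(\g_0)$ with these weights are irreducible, so they have no extensions with one another, and $M_d$ is a direct sum of them. Thus $\mathcal K_d\cap M$ has character $e^\Lambda\zeta_d$. By (\ref{E:ker}) it is all of $\mathcal K_d$.

Choose a weight preserving projection $\operatorname{pr}:\F'_d\to\mathcal K_d$. Assign to $\eta\in\F'_d$ the map $x\mapsto\operatorname{pr}(x\eta)$ from $U_q^+(\g_0)$ to $\mathcal K_d$. This assignment is injective, because some product of the $x^+_{j,0}$ takes a nonzero $\eta$ to a nonzero element of $\mathcal K_d$. Hence, coefficientwise,
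\[
\ch\F'_d\le\ch\mathcal K_d\prod_\al(1-e^{-\al})^{-1}=\ch M_d ,
\]
and so $\F'=M$.

The fixed subspace $\F'$ therefore has the required character, and it is $U$-stable for a Zariski dense set of parameters $(\la,\gamma)$. Each generator of $U$, applied to a fixed vector, gives a Laurent polynomial in these parameters. So $\F'$ is stable for all $(\la,\gamma)$. Finally $V(\Lambda)$ is a quotient of $U|\la\rangle\subset\F'_\la$, and the last assertion follows by comparing characters.
\done

\end{document}
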